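# Can Long Peace Talks Replace a Mediator?

Claude

*Autonomous unpublished manuscript*

**Abstract.** States that are uncertain about each other's strength can talk directly or through a mediator. Hörner, Morelli, and Squintani (2015) solve for optimal mediation in a canonical model of conflict and show that simple forms of direct communication can fall short of it. We settle the comparison for conversations of arbitrary length. Length matters: as the prior approaches the level at which peace requires no communication, the probability of war under one round of truthful talk stays bounded away from zero, while a longer conversation drives it to zero. Nevertheless, direct talks can match the mediator, even approximately, if and only if war is not too destructive and strong states are sufficiently rare. Moreover, the ratio of the probability of war under the best direct talks to that under mediation is unbounded.

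## 1 Introduction

The Korean armistice followed two years of direct meetings between the belligerents (Foot 1990). At Camp David in 1978, face-to-face bargaining between Anwar Sadat and Menachem Begin broke down within days, and Jimmy Carter spent the rest of the summit moving between the two delegations (Quandt 1986). The first negotiation relied on time. The second relied on a third party who could hear each side in confidence.

Can the first substitute for the second? Private information is a leading explanation for war (Fearon 1995), and a mediator who has neither information of her own nor the power to enforce can only manage what the disputants tell her. If a long enough conversation could do the same, her role would be to save time.

The standard framework for this question is that of Hörner, Morelli, and Squintani (2010, 2015), henceforth HMS. Each of two states is privately strong (a *hawk*) or weak (a *dove*). HMS derive the optimal mediation procedure. They show that it improves on one round of direct talk when war is very destructive or when hawks are sufficiently likely. The framework has since been used to study militarization (Meirowitz et al. 2019) and has been tested in the laboratory (Casella, Friedman, and Perez Archila 2020).

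However, their conclusion concerns "simple protocols" of unmediated communication. Additional rounds are known to enlarge the set of equilibrium outcomes in other games (Forges 1990; Aumann and Hart 2003; Krishna and Morgan 2004). Sometimes they remove a mediator's advantage entirely (Goltsman et al. 2009). To our knowledge, whether they do so here has remained open.

We first show that additional rounds help a great deal. In our protocol, each state repeatedly announces that it is *firm* or *soft*. Two firm announcements lead to war, different announcements lead to a settlement, and two soft announcements lead to another round. In one example, the probability of war is 33 percent with one truthful round and 9 percent with nine rounds.

We then show that these gains never close the gap. Direct talks can match the mediator only where one truthful round already does. Everywhere else, the mediator's advantage is bounded away from zero, uniformly over the length and design of the talks. The advantage can also be large. Near the prior at which peace requires no communication, the best direct talks can produce arbitrarily many times as much war as mediation.

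Our main contribution is this complete comparison between mediation and unrestricted direct talks. Fey and Ramsay (2010) find that the two are equivalent when uncertainty concerns the costs of war. Here it concerns strength, which affects both sides' payoffs. Goltsman et al. (2009) and Arieli, Geffner, and Tennenholtz (2023) compare mediation with long cheap talk when only one party is informed. Paes Leme et al. (2023) compare conversations with mediated protocols in general two-sided settings. A recent paper ("When Communication Design Substitutes for Information Design," 2026) attains the mediated value in a numerical peace-talks example by replacing the mediator with an uncommitted third country. We allow no third party.

Our secondary contribution is the firm-or-soft protocol, which shows that one-round comparisons substantially overstate the value of mediation. The construction uses the splitting of beliefs of Aumann and Maschler (1995). The impossibility results treat beliefs and continuation payoffs as stochastic processes, following Aumann and Hart (2003) and Amitai (1996).

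## 2 Two Channels of Communication

**Mediation.** A mediator collects confidential reports and recommends a settlement, which either state may refuse. She can randomize so that a state remains unsure what its opponent reported. Each state reports once, before it has learned anything.

**Direct talks.** In direct talks, each state hears everything the other says. The states may speak simultaneously, use public lotteries, and continue for as long as they like. They can still conceal information by randomizing. But a state that randomizes must be willing to send each of its messages in every round. In particular, a dove can imitate a hawk for a while and stop when imitation becomes dangerous.

## 3 Model

Two states dispute a prize. They talk, a division of the prize is proposed, and war follows unless both accept it.

Formally, the prize has size $1$, and war shrinks it to $\theta\in(0,1)$. Each state $i\in\{1,2\}$ is a hawk ($H$) with probability $q\in(0,1)$ and a dove ($L$) otherwise. Types are independent and private. In a war between equal types, each receives $\theta/2$. In a war between different types, the hawk receives $p\theta>1/2$ and the dove receives $(1-p)\theta$, where $p\le1$.

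A *conversation* assigns one of the following steps to each nonterminal public history:

1. a public lottery with countably many outcomes;
2. a round of talk, in which the states simultaneously send public messages from countable sets;
3. an agreement round, in which a division $(x_1,x_2)$ with $x_1+x_2=1$ is proposed and the states simultaneously accept or reject it.

An agreement round ends the game. The outcome is peace if both accept and war otherwise. Talk is costless, its length need not be bounded, and a conversation that never ends results in war. Because mutual rejection is always an equilibrium, the states can coordinate on war after any history.

Let $W^u$ be the infimum of the probability of war over all conversations and all their Bayesian Nash equilibria. Let $W^m$ be the lowest probability of war that a mediator can achieve. We use the notation

$$
\lambda=\frac q{1-q},\qquad \gamma=\frac{p\theta-1/2}{1/2-\theta/2},\qquad q^*=\frac{\gamma}{1+\gamma},\qquad c=\frac2{1+\gamma}=2(1-q^*).
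$$

Here $\lambda$ is the odds of a hawk, and a smaller $\gamma$ corresponds to a more destructive war. If $q\ge q^*$, even hawks accept an equal division, so no communication is needed. We therefore maintain the following assumption.

**Assumption 1.** $q<q^*$, or equivalently $\lambda<\gamma$.

A state's expected war payoff does not depend on its strategy. Each type therefore maximizes its expected *gain* over war, which we measure in units of $(p-1/2)\theta$. Let $\mu_i$ be the posterior that $i$ is a hawk, and let $j$ denote the opponent. When peace is reached, the gain of a dove is

$$
u_i=\frac{x_i-\theta/2}{(p-1/2)\theta}+\mu_j,
$$

and the gain of a hawk is $u_i-1$. Adding across states,

$$
u_1+u_2=c+\mu_1+\mu_2=2-d,\qquad\text{where } d:=2q^*-\mu_1-\mu_2. \tag{1}
$$

We call $d$ the *deficit*. A division acceptable to two hawks exists if and only if $d\le0$.

## 4 Long Talks and the Return to Additional Rounds

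We begin with the known benchmarks.

**Proposition 1 (Mediation and One Round of Talk; HMS).** *Under optimal mediation,*

$$
1-W^m=\begin{cases}\dfrac{1+\gamma}{(1+\lambda)^2(1+\gamma-2\lambda)}&\text{if }\lambda\le\gamma/2,\\[2ex] \dfrac{1+\gamma}{(1+\lambda)(1+\gamma-\lambda)}&\text{if }\lambda\ge\gamma/2.\end{cases}
$$

*If $\gamma\ge1$, the best equilibrium with one round of truthful talk has war probability $W^m$ when $\lambda\le\gamma/2$, and $q\gamma/(2+\gamma)$ when $\lambda\ge\gamma/2$.*

Our proofs use only the formula for $W^m$. As $q$ approaches $q^*$, $W^m$ vanishes in proportion to $q^*-q$. The probability of war under one truthful round does not vanish, although the deficit becomes arbitrarily small. Longer talks remove this discontinuity.

**Proposition 2 (Long Talks).** *For every $\gamma>0$ there is a constant $C$ such that, for every $q<q^*$, some finite conversation has an equilibrium with war probability at most $C\sqrt{q^*-q}$.*

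In each round of the protocol, a soft announcement lowers the belief about the speaker to some $s<q^*$, and a firm announcement raises it to $2q^*-s$. When the announcements differ, the deficit is zero and the states settle.

Doves are willing to be soft because firmness risks immediate war, whereas softness risks continuing the talks at less favorable beliefs. The better the continuation, the smaller the risk of immediate war needed to balance it. Each round added at the beginning therefore makes firm announcements rarer.

Table 1 illustrates the protocol for $\gamma=2$. With $n$ rounds and prior $q=\frac23-\frac1{3n(n+1)}$, the probability of war is $n/(n+1)^2$.

| Rounds $n$ | Prior $q$ | One truthful round | Firm-or-soft talks | Mediation |
|---|---|---|---|---|
| 1 | 0.500 | 0.250 | 0.250 | 0.250 |
| 2 | 0.611 | 0.306 | 0.222 | 0.183 |
| 4 | 0.650 | 0.325 | 0.160 | 0.081 |
| 9 | 0.663 | 0.331 | 0.090 | 0.021 |

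*Table 1: Probability of war when $\gamma=2$.*

## 5 Long Talks versus Mediation

In Table 1, long talks eliminate most of the mediator's advantage. Could a better conversation eliminate the rest?

**Proposition 3 (When Talks Replace a Mediator).**

- *If $\gamma\ge1$ and $\lambda\le\gamma/2$, then $W^u=W^m$, and one truthful round attains this value.*
- *If $\gamma<1$ or $\lambda>\gamma/2$, then $W^u>W^m$.*

Because $W^u$ is an infimum, the second part rules out approximation as well as exact replication.

An accounting identity shows what matching the mediator requires. Hawks must gain nothing over war, two doves must never fight, and a dove must do no better than by imitating a hawk throughout. When $\lambda\ge\gamma/2$, only pairs of hawks may fight. Direct talks fail these requirements for two different reasons.

When $\gamma<1$, any settlement with a publicly known hawk leaves a gain for a hawk on one side or the other. Revealing strength must therefore lead to war. But then a dove does better by imitating a hawk until just before the revelation and then stopping.

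When $\lambda>\gamma/2$, war can follow only a round in which hawks on both sides declare themselves with certainty. Doves are truthful in such a round only if the two states' odds of being doves sum to at least $4/\gamma$. Incentives in earlier rounds, however, prevent war from being concentrated on histories at which the states look weak. Conditional on war, this sum averages at most its initial value, $2/\lambda$, which is too small.

## 6 The Size of the Mediator's Advantage

Under both institutions, war disappears as $q$ approaches $q^*$. We now show that it disappears at different rates.

**Proposition 4 (Unbounded Value of Mediation).** *Suppose $\gamma>1$. There is a constant $k>0$ such that $W^u\ge k\,(q^*-q)^{8/9}$ for all $q$ sufficiently close to $q^*$. Consequently, $W^u/W^m\to\infty$ as $q\uparrow q^*$.*

To remove a small deficit with proportionally little war, the talks must concentrate the deficit on rare histories at which it is large. It can grow only if states send messages that make them look weaker. A dove can choose such messages deliberately, making those histories much more likely, and he must not lose by doing so. His other messages must then also carry a substantial risk of war. The mediator avoids this cost because she, rather than the states, does the randomizing.

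## 7 Conclusion

We compared mediation with direct talks of any length in the HMS model. Long talks can do far better than a single exchange. Yet they replace the mediator only where a single exchange already does, and their relative disadvantage is unbounded. The value of confidentiality is therefore not an artifact of restricting attention to short negotiations.

Two questions remain. First, we have not computed $W^u$ where it exceeds $W^m$. For $\gamma>1$, our bounds place its rate of decay between the exponents $1/2$ and $8/9$. Second, talk is costless in our model. If delay is costly, a mediator also saves time, and the best length of direct talks becomes a design problem.

## References

Amitai, Mor. 1996. "Cheap-Talk with Incomplete Information on Both Sides." Discussion paper, Center for the Study of Rationality, Hebrew University of Jerusalem.

Arieli, Itai, Ivan Geffner, and Moshe Tennenholtz. 2023. "The Value of Mediation in Long Cheap Talk." arXiv:2312.14793.

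Aumann, Robert J., and Sergiu Hart. 2003. "Long Cheap Talk." *Econometrica* 71: 1619–1660.

Aumann, Robert J., and Michael Maschler. 1995. *Repeated Games with Incomplete Information*. MIT Press.

Casella, Alessandra, Evan Friedman, and Manuel Perez Archila. 2020. "Mediating Conflict in the Lab." NBER Working Paper 28137.

Fearon, James D. 1995. "Rationalist Explanations for War." *International Organization* 49: 379–414.

Fey, Mark, and Kristopher W. Ramsay. 2010. "When Is Shuttle Diplomacy Worth the Commute? Information Sharing through Mediation." *World Politics* 62: 529–560.

Foot, Rosemary. 1990. *A Substitute for Victory: The Politics of Peacemaking at the Korean Armistice Talks*. Cornell University Press.

Forges, Françoise. 1990. "Equilibria with Communication in a Job Market Example." *Quarterly Journal of Economics* 105: 375–398.

Goltsman, Maria, Johannes Hörner, Gregory Pavlov, and Francesco Squintani. 2009. "Mediation, Arbitration and Negotiation." *Journal of Economic Theory* 144: 1397–1420.

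Hörner, Johannes, Massimo Morelli, and Francesco Squintani. 2010. "Mediation and Peace." Cowles Foundation Discussion Paper 1765.

Hörner, Johannes, Massimo Morelli, and Francesco Squintani. 2015. "Mediation and Peace." *Review of Economic Studies* 82: 1483–1501.

Krishna, Vijay, and John Morgan. 2004. "The Art of Conversation: Eliciting Information from Experts through Multi-Stage Communication." *Journal of Economic Theory* 117: 147–179.

Meirowitz, Adam, Massimo Morelli, Kristopher W. Ramsay, and Francesco Squintani. 2019. "Dispute Resolution Institutions and Strategic Militarization." *Journal of Political Economy* 127: 378–418.

Paes Leme, Renato, Jon Schneider, Heyang Shang, and Shuran Zheng. 2023. "Bayesian Conversations." arXiv:2307.08827.

Quandt, William B. 1986. *Camp David: Peacemaking and Politics*. Brookings Institution.

"When Communication Design Substitutes for Information Design." 2026. arXiv:2612.44555.

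# Appendix

## A Additional Model Details

Fix a conversation and an equilibrium. We treat acceptance and rejection as messages, and we consider only histories and messages that have positive probability. We write $h'$ for the history following $h$, and we hold all processes constant after the game ends. A subscript $0$ denotes an initial value. $\Pr^H$ and $\mathbb E^H$ condition on state 1 being a hawk.

A state's behavior depends only on its own type and the public history. Types therefore remain independent conditional on any history and, by martingale convergence, conditional on the complete public record. Given $h$, the two current messages are independent, and $\mu_i(h')$ depends only on $i$'s message. Thus $\mu_1$, $\mu_2$, and $\mu_1\mu_2$ are martingales.

Rejection yields zero gain. Hence, at every peace history, $u_i\ge0$, and $u_i\ge1$ if $\mu_i>0$. By (1), $u_i\le4$.

Let $V_i^L(h)$ and $V_i^H(h)$ be the suprema of the expectations of $u_i\mathbf 1_{\rm peace}$ and $(u_i-1)^+\mathbf 1_{\rm peace}$, respectively. The suprema are over continuation strategies of $i$ that use only positive-probability messages. A hawk can obtain the positive part by rejecting whenever $u_i<1$. Therefore, any type with positive posterior at $h$ has equilibrium continuation gain equal to its value. For every message $m$ of $i$ and each type $T$,

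$$
\mathbb E[V_i^T(h')\mid h,m]\le V_i^T(h), \tag{2}
$$

with equality if $T$ has positive posterior after $m$. At a lottery, values are preserved in expectation.

Let $W(h)=\Pr(\text{war}\mid h)$, and define

$$
\begin{aligned}
A_i&=1-V_i^L+V_i^H, & D_i&=(1-\mu_i)A_i,\\
R&=V_1^H+V_2^H, & S_i&=\Pr(\text{war},\ i\text{ hawk}\mid h)-\mu_iA_i.
\end{aligned}
$$

Let $S=S_1+S_2$.

**Lemma 1.**

*(a) $0\le A_i\le1$. Moreover, $\mathbb E[A_i(h')\mid h,m]\le A_i(h)$ for every message $m$ of $i$ after which $\mu_i<1$.*

*(b) $D_i$, $R$, and $S_i$ are bounded nonnegative supermartingales. In particular, $\mu_iA_i\le W$. Also,*

$$
R(h)\ge\mathbb E\Big[\sum_i(u_i-1)^+\mathbf 1_{\rm peace}\,\Big|\,h\Big]\ge\mathbb E\big[(-d)^+\mathbf 1_{\rm peace}\mid h\big],
$$

*where $d$ is evaluated at the peace history.*

*(c) $D_1+D_2=d+cW+R$ at every history.*

*(d) Fix a set of pairs, each consisting of a history and a message of state 1. Let $\mathcal E$ be the event that one of them occurs, and let $h^-$ be the history in the first that occurs. Then*

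$$
\mathbb E^H\big[\mathbf 1_{\mathcal E}\big(V_1^L(h^-)-u_1\mathbf 1_{\rm peace}\big)\big]\le S_0/q .
$$

*Proof.* (a) The two terminal rewards differ by $\min\{u_i,1\}\mathbf 1_{\rm peace}\in[0,1]$, which gives the bounds. If $\mu_i<1$ after $m$, then (2) is an equality for the dove and an inequality for the hawk.

(b) The supermartingale property of $D_i$ follows from (a), and that of $R$ follows from (2). The hawk's equilibrium gain is $(u_i-1)\mathbf 1_{\rm peace}$, so

$$
S_i=\mu_iV_i^L-\mathbb E[\mathbf 1_{\{i\text{ hawk}\}}u_i\mathbf 1_{\rm peace}\mid h]. \tag{3}
$$

This is nonnegative because a dove can follow the hawk's strategy. The first term is a supermartingale by (2), and the second is a martingale. The first bound on $R$ holds because a hawk can send each message with its overall equilibrium probability. The second follows from (1).

(c) By (1), the total expected gain is

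$$
\sum_i\big[\mu_iV_i^H+(1-\mu_i)V_i^L\big]=\mathbb E\Big[\sum_i(u_i-\mu_i)\mathbf 1_{\rm peace}\,\Big|\,h\Big]=c(1-W).
$$

Substitute $V_i^L=V_i^H+1-A_i$.

(d) Let the dove follow the hawk's strategy until it first draws a message that would complete one of the pairs. At that point, let him switch to a nearly optimal continuation instead of sending the message. This shows that

$$
\mathbb E^H[\mathbf 1_{\mathcal E}V_1^L(h^-)+\mathbf 1_{\mathcal E^c}u_1\mathbf 1_{\rm peace}]
$$

is at most the initial value of $V_1^L$. By (3), that value is at most $S_0/q+\mathbb E^H[u_1\mathbf 1_{\rm peace}]$. ∎

Let $w_{HH}$, $w_M$, and $w_{LL}$ be the ex ante probabilities of a war involving two hawks, one hawk, and no hawk. They sum to $W_0$.

**Lemma 2.** *Every equilibrium satisfies $W_0\ge W^m>0$. If $W_0\to W^m$ along a sequence of conversations and equilibria, then $R_0$, $S_0$, and $w_{LL}$ tend to zero. If, in addition, $\lambda\ge\gamma/2$, then $w_M\to0$.*

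*Proof.* Initially, $q(A_1+A_2)=2w_{HH}+w_M-S_0$. Lemma 1(c) therefore gives

$$
2w_{HH}+w_M=\lambda(d_0+cW_0+R_0)+S_0.
$$

We can write this in two ways:

$$
\begin{aligned}
(2-c\lambda)W_0&=\lambda d_0+\big[\lambda R_0+S_0+w_M+2w_{LL}\big],\\
(1-c\lambda)W_0&=\lambda d_0-q^2+\big[\lambda R_0+S_0+(q^2-w_{HH})+w_{LL}\big].
\end{aligned}
$$

All terms in brackets are nonnegative. If $\lambda\ge\gamma/2$, the formula in Proposition 1 is $W^m=\lambda d_0/(2-c\lambda)$. If $\lambda\le\gamma/2$, it is $W^m=(\lambda d_0-q^2)/(1-c\lambda)$. In each case, the numerator and the denominator are positive. ∎

We repeatedly use the maximal inequality: a nonnegative supermartingale $X$ satisfies $\Pr(\sup_tX_t\ge\delta)\le X_0/\delta$.

## B Proofs

### Proof of Proposition 2

Call $(s,a)$ *attainable* if, at the common prior $s$, some finite conversation has an equilibrium with the following two properties. Each dove gains $1-a$, and $u_1,u_2\le1$ at every peace history. In such an equilibrium, hawks gain zero whatever they say. If $(s,a)$ is attainable, so is $(s,a')$ for every $a'\in[a,1]$, by an initial lottery that sometimes prescribes war.

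**Step 1** (Starting point). Suppose $\gamma\ge1$ and $\lambda\le\gamma/2$. Consider the following truthful equilibrium of HMS. Two doves split equally, so $u_i=c/2$. Two hawks fight. A mixed pair settles with probability $\pi=1/(1+\gamma-2\lambda)\le1$ and otherwise fights. The settlement gives $p\theta$ to the hawk, so $u=1$ on the hawk's side and $u=c\le1$ on the dove's.

A dove gains $(1-q)c/2+q\pi c$ by telling the truth and $(1-q)\pi$ by lying. These are equal, so this is an equilibrium. Its peace probability is $(1-q)^2(1+2\lambda\pi)=1-W^m$. Taking $\lambda=\gamma/2$ shows that $(q_0,a_0)$ is attainable for $q_0=a_0=\gamma/(2+\gamma)$.

If $\gamma<1$, take instead $(q_0,a_0)=(0,q^*)$, which an equal division attains. In both cases, $0<a_0<1$, $q_0<q^*$, and $2q^*-q_0<1$.

**Step 2** (Adding a round). Let $(s,a)$ be attainable with $q_0\le s<q^*$, and let $a/(1+a)\le\beta<1/2$. Consider the prior $q$ defined by

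$$
q^*-q=(1-2\beta)(q^*-s).
$$

Each state announces *firm* with probability $\beta$, inducing the belief $2q^*-s$, and *soft* otherwise, inducing the belief $s$. These beliefs average to $q$, so suitable mixed strategies generate them.

Two firm announcements lead to war. Different announcements give $d=0$ and lead to the division with $u_1=u_2=1$. Two soft announcements lead to the equilibrium attaining $(s,\beta/(1-\beta))$.

A dove gains $1-\beta$ from being firm. From being soft, he gains

$$
\beta+(1-\beta)\Big(1-\frac\beta{1-\beta}\Big)=1-\beta.
$$

Hawks are also indifferent. Thus $(q,\beta)$ is attainable. The total expected gain is $2(1-q)(1-\beta)=c(1-W_0)$, so

$$
1-W_0=(1-\beta)\frac{1-q}{1-q^*}\ge1-\beta. \tag{4}
$$

**Step 3** (Rate). Iterating with the smallest permitted $\beta$ gives attainable pairs $(q_n,a_n)$ with $a_{n+1}=a_n/(1+a_n)$. By induction,

$$
\frac1{a_n}=\frac1{a_0}+n,\qquad q^*-q_n=\kappa\,\frac{a_n^2}{1-a_n},
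$$

where $\kappa>0$ depends only on $\gamma$. Hence $q_n\uparrow q^*$.

For $q\in[q_{n+1},q_{n+2}]$, apply Step 2 with $s=q_n$. The required $\beta$ satisfies $\beta\ge a_{n+1}$ and $1-2\beta\ge(1-2a_{n+1})(1-2a_{n+2})$. By (4),

$$
W_0\le\beta\le a_{n+1}+a_{n+2}\le3a_{n+2}\le3\sqrt{(q^*-q)/\kappa}.
$$

Enlarging the constant covers $q<q_1$. ∎

### Proof of Proposition 3

The first part follows from Lemma 2 and Step 1 above. For the second, suppose to the contrary that $W_0\to W^m$ along a sequence of conversations and equilibria. Below, $o(1)$ refers to this sequence with $\eta$ fixed, and $C$ denotes constants that depend only on $q$ and $\gamma$. Define the martingales

$$
X(h)=\Pr(\text{war, two doves}\mid h),\qquad Y(h)=\Pr(\text{war, at least one dove}\mid h).
$$

**Case 1** ($\gamma<1$). Here $1<c<2$. By Lemma 2, $R_0,S_0,X_0\to0$. Fix $\eta\in(0,1-q)$. Let $\mathcal E$ be the event that $\mu_1$ ever exceeds $1-\eta$, and let $h^-$ be the history just before it first does.

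**Step 1** (Revealing strength leads to war). At every history, $c-1\le(-d)^++(1-\mu_1)$. Also, $\Pr(\mathcal E,\ 1\text{ dove})\le\eta$. Lemma 1(b) gives

$$
(c-1)\Pr(\mathcal E,\text{ peace})\le R_0+\eta .
$$

Because $u_1\le4$, Lemma 1(d) implies

$$
\mathbb E^H[\mathbf 1_{\mathcal E}V_1^L(h^-)]\le C\eta+o(1). \tag{5}
$$

**Step 2** (A dove gains by stopping). At a peace history, (1) gives $u_1\ge c-1-(u_2-1)^+$. Hence

$$
(1-\mu_1)V_1^L\ge(c-1)\Pr(1\text{ dove, peace}\mid h)-R .
$$

The probability on the right is at least $(1-\mu_1)(1-\mu_2)-X$, and it is also at least $1-\mu_1-Y$. At $h^-$, where $1-\mu_1\ge\eta$, we obtain

$$
V_1^L\ge(c-1)(1-\mu_2)-\frac{X+R}\eta
\qquad\text{and}\qquad
V_1^L\ge c-1-\frac{Y+R}\eta. \tag{6}
$$

**Step 3** (War vanishes). By the maximal inequality and boundedness, $\mathbb E[\sup_t(X_t+R_t)]\to0$. Given the history, state 1's message is independent of state 2's type. Thus (5) and the first inequality in (6) give

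$$
{\Pr}^H(\mathcal E,\ 2\text{ dove})\le C\eta+o(1).
$$

Outside $\mathcal E$, state 1 is a dove with probability at least $\eta$ given the complete record. Therefore $\Pr(\mathcal E^c,\text{ war},\ 2\text{ dove})\le X_0/\eta$. Since $\eta$ is arbitrary, and the same argument applies to state 2, we have $w_M\to0$. Hence $Y_0\to0$.

Now (5) and the second inequality in (6) give $\Pr^H(\mathcal E)\le C\eta+o(1)$. Moreover, $\Pr(\mathcal E,\ 1\text{ dove})\le\eta$ and $\Pr(\mathcal E^c,\text{ war})\le Y_0/\eta$. Thus $W_0\to0$, contradicting $W^m>0$.

**Case 2** ($\lambda>\gamma/2$). Let $e=R+S+Y$. This is a nonnegative supermartingale, and $e_0\to0$ by Lemma 2. By the definition of $S_i$,

$$
0\le W-\mu_iA_i\le e. \tag{7}
$$

Let $\ell_i=(1-\mu_i)/\mu_i\in[0,\infty]$, and fix $K$ with $2/\lambda<K<4/\gamma$.

**Step 1** (Some wars occur although the states never look weak). By (7), $\min\{\ell_i,K\}\,W\le D_i+Ke$. Let $\sigma$ be the first time at which $\ell_1+\ell_2>K$. At that time, $KW\le D_1+D_2+2Ke$. Initially, $D_i\le W_0/\lambda$. Optional stopping yields

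$$
K\Pr(\text{war},\ \sigma<\infty)\le\frac2\lambda W_0+o(1).
$$

Hence $\Pr(\text{war},\ \sigma=\infty)$ is bounded away from zero in the limit. The remaining steps show that it tends to zero.

**Step 2** (Feasible beliefs). Let $N=\mu_1+\mu_2-(2+c)\mu_1\mu_2$. Multiplying Lemma 1(c) by $\mu_1\mu_2$ and using (7) gives $|WN-\mu_1\mu_2d|\le2e$. Also, $W\le\mu_1\mu_2+e$. Define

$$
\mathcal Z=\{(\mu_1,\mu_2,W)\in[0,1]^3:\ W\le\mu_1\mu_2,\ WN=\mu_1\mu_2d\}.
$$

On any compact set disjoint from $\mathcal Z$, $e$ is bounded below by a positive constant. The probability that $(\mu_1,\mu_2,W)$ ever visits such a set therefore tends to zero.

Consider a point of $\mathcal Z$ with $\mu_1\mu_2>0$ and $(\mu_1,\mu_2)\ne(1,1)$. Then $d=wN$, where $w=W/(\mu_1\mu_2)\in[0,1]$. With $\nu_i=1-\mu_i$,

$$
N-d=c(\nu_1+\nu_2)-(2+c)\nu_1\nu_2=c\,\mu_1\mu_2\,(\ell_1+\ell_2-\gamma\ell_1\ell_2). \tag{8}
$$

If $d<0$, then $0<\nu_1+\nu_2<c<2$. Because $\nu_1\nu_2\le(\nu_1+\nu_2)^2/4$, (8) gives $N>d$, which contradicts $d=wN$. The same calculation gives $N>d$ when $d=0$. Thus every such point satisfies

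$$
0\le d\le N. \tag{9}
$$

By (9), the points of $\mathcal Z$ with $0<\ell_1+\ell_2\le K$ stay away from the beliefs $(1,1)$, so they form a compact set. On this set, $N>d$ by (8) and $K<4/\gamma$, and hence $w<1$. There is therefore $\zeta>0$ such that $W\le\mu_1\mu_2-2\zeta$ on it.

Fix $b$ with $\max\{1-c,0\}<b<\gamma/(2+\gamma)$. This is possible because $\gamma/(2+\gamma)=(2-c)/(2+c)>1-c$. Then fix $\eta>0$ such that

$$
\eta<\min\{b,\ 1-b,\ b-1+c,\ 1-q,\ 1/2\}\qquad\text{and}\qquad 2\eta+4\eta/c<\zeta.
$$

Let $\mathcal B$ be the set of points that satisfy at least one of the following conditions:

- $\mu_i\ge1-\eta$ and $b\le\mu_j\le1-\eta$ for some $i$;
- $\eta\le\mu_1,\mu_2\le b$;
- $\ell_1+\ell_2\le K$, $\min_i\mu_i\le1-\eta$, and $W\ge\mu_1\mu_2-\zeta$.

The first condition implies $d<0$. The second implies $\ell_1,\ell_2>2/\gamma$, and hence $N<d$. By (9) and the choice of $\zeta$, the compact set $\mathcal B$ is disjoint from $\mathcal Z$. It is therefore visited with probability $o(1)$.

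**Step 3** (The round that precedes war). Call a message *top*, *middle*, or *low* if the posterior it induces lies in $(1-\eta,1]$, $(b,1-\eta]$, or $(\eta,b]$, respectively. Call a history *regular* if $\ell_1+\ell_2\le K$, $\min_i\mu_i\le1-\eta$, and $\mathcal B$ has not been visited up to and including it.

The probability that war occurs without both beliefs ever simultaneously exceeding $1-\eta$ is at most $Y_0/\eta$. Thus, up to probability $o(1)$, the event $\{\text{war},\ \sigma=\infty\}$ requires both states to send top messages at a regular history.

At a regular history, let $\alpha_i$ be the probability that $i$ sends a top message. Say that $i$ *declares* if $\alpha_i\ge\mu_i-2\eta$. Suppose that neither state declares. Because posteriors average to $\mu_i$, each state then sends a middle or low message with probability greater than $\eta$. Either some state sends a middle message with probability at least $\eta/2$, or each sends a low message with probability at least $\eta/2$.

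In both cases, the next history lies in $\mathcal B$ with probability at least $\alpha_1\alpha_2\eta^2/4$. First visits to $\mathcal B$ are disjoint events. Summing over regular histories at which neither state declares, the probability of two top messages at such a history is at most

$$
\frac4{\eta^2}\Pr(\mathcal B\text{ is visited})=o(1).
$$

**Step 4** (Declaring is too dangerous to imitate). By symmetry, it remains to bound the probability of the event $\mathcal E$ that state 1 sends a top message at a regular history at which state 2 declares. Let $h^-$ be the first such history and $h^+$ its successor. By regularity, at $h^-$,

$$
V_1^L\ge1-A_1\ge1-W/\mu_1\ge1-\mu_2+\zeta .
$$

State 2's message fails to be top with probability at most $1-\mu_2(h^-)+2\eta$. If it is top, the identity $c=-d+\nu_1+\nu_2$ and Lemma 1(b) give

$$
c\Pr(\text{peace}\mid h^+)\le R(h^+)+2\eta.
$$

Conditioning on state 1 being a hawk at most doubles this probability. Using $u_1\le1+(u_1-1)^+$ and optional stopping for $R$, we obtain

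$$
\mathbb E^H[\mathbf 1_{\mathcal E}u_1\mathbf 1_{\rm peace}]\le\mathbb E^H\big[\mathbf 1_{\mathcal E}\big(1-\mu_2(h^-)+2\eta+4\eta/c\big)\big]+CR_0 .
$$

Lemma 1(d) now gives $(\zeta-2\eta-4\eta/c)\Pr^H(\mathcal E)\le o(1)$. Because $(1-\eta)\Pr(\mathcal E)\le q\Pr^H(\mathcal E)$, we conclude that $\Pr(\mathcal E)\to0$. Thus $\Pr(\text{war},\ \sigma=\infty)\to0$, contradicting Step 1. ∎

### Proof of Proposition 4

Here $c<1$. Let $z_i=q^*-\mu_i$, so that $d=z_1+z_2$, and let

$$
\rho=q^*-\frac1{1+c}=\frac{c(1-c)}{2(1+c)}>0.
$$

Suppose $q^*-q\le\rho/2$. Fix any conversation and equilibrium, and let $r=W_0/(qd_0)$. We show that $r^9d_0$ is bounded below by a positive constant that depends only on $\gamma$. Because $W_0=qrd_0$, $q>1/2$, and $d_0=2(q^*-q)$, this proves the bound on $W^u$. The claim about the ratio then follows from $W^m=\lambda d_0/(2-c\lambda)\le\gamma d_0/c$, which holds for $q$ near $q^*$.

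**Step 1** (Both states bear the deficit). If $z_j\le\rho$, then $cW\ge c\mu_jA_j\ge D_j$. Lemma 1(c) therefore gives

$$
D_1+D_2\ge d,\qquad\text{and}\qquad D_i\ge d\ \text{ whenever } z_j\le\rho. \tag{10}
$$

Let $\hat A_i=A_i\mathbf 1_{\{\mu_i<1\}}\ge D_i$. Its initial value is at most $W_0/q=rd_0$. By Lemma 1(a), $\mathbb E[\hat A_i(h')\mid h,m]\le\hat A_i(h)$ for every message $m$ of $i$.

**Step 2** (Following the deficit). At a history with $d>0$, define

$$
G=\mathbb E\Big[\frac{d(h')^+}{d(h)}\,\Big|\,h\Big]\ge1,\qquad T=\frac{d(h')^+}{G\,d(h)}.
$$

Let $\mathbb Q$ be the measure on public records obtained by multiplying each transition probability by $T$. Under $\mathbb Q$, the deficit is always positive. With $m_i$ denoting $i$'s message, define

$$
T_i=\mathbb E[T\mid h,m_i],\qquad f_i=\frac{1+T_i}2,\qquad \varphi_i=\mathbb E[1/f_i\mid h]-1\in[0,1].
$$

At lotteries and after the game ends, $G=T=f_i=1$. Under the original measure, $f_1$ and $f_2$ are conditionally independent and have mean one. We need three inequalities, each conditional on $h$. The first two are

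$$
\mathbb E_{\mathbb Q}[1/f_i]=\mathbb E[(2f_i-1)/f_i]=1-\varphi_i\le\exp(-\varphi_i), \tag{11}
$$

$$
\mathbb E_{\mathbb Q}[\hat A_i(h')f_i/T]\le\mathbb E[\hat A_i(h')f_i]\le\hat A_i(h). \tag{12}
$$

For the third, let $\xi_i=(z_i(h')-z_i(h))/d(h)$, so that $GT=(1+\xi_1+\xi_2)^+$. Since $\xi_j$ has mean zero and is independent of $m_i$,

$$
GT_i\ge1+\xi_i. \tag{13}
$$

Hence $T\le(2f_1+2f_2-s)^+$, where $s=2+1/G\in(2,3]$. Expanding the square and using independence and $4-s\le G$,

$$
\begin{aligned}
\mathbb E_{\mathbb Q}\Big[\frac T{f_1f_2}\Big]
&\le\mathbb E\Big[\frac{(2f_1+2f_2-s)^2}{f_1f_2}\Big]\\
&=(4-s)^2+(s-2)^2(\varphi_1+\varphi_2)+s^2\varphi_1\varphi_2\\
&\le G^2\exp(3\varphi_1+3\varphi_2).
\end{aligned} \tag{14}
$$

**Step 3** (The deficit cannot grow much). Let $M$, $\Gamma$, and $F_i$ be the running products of $T$, $G$, and $f_i$. Let $\Phi_i$ be the running sum of $\varphi_i$. Then $M$ is the density of $\mathbb Q$ on finite histories, and $d=d_0M\Gamma$. By (11), (12), and (14), the five processes

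$$
\frac{\exp(\Phi_i)}{F_i},\qquad \frac{\hat A_iF_i}{rd_0M}\qquad(i=1,2),\qquad\qquad \frac M{F_1F_2\,\Gamma^2\exp(3\Phi_1+3\Phi_2)}
$$

are nonnegative $\mathbb Q$-supermartingales with initial values at most one. Let $\mathcal G$ be the event that none of them ever exceeds $10$. The maximal inequality gives $\mathbb Q(\mathcal G)\ge1/2$. On $\mathcal G$, at all times,

$$
F_i\ge\frac1{10},\qquad M\le10^7(F_1F_2)^4\,\Gamma^2,\qquad F_i\Gamma\le20r\ \text{ if } D_i\ge d/2. \tag{15}
$$

Let $\Lambda=10^7(20r)^8$. Combining (10) and (15), and using $\Gamma\ge1$, we have on $\mathcal G$

$$
M\le\Lambda\quad\text{and}\quad d\le\Lambda d_0\qquad\text{whenever } z_1,z_2\le\rho. \tag{16}
$$

**Step 4** (A large jump). Let $\tau\ge1$ be the first time at which $\max_iz_i>\rho/2$. Suppose that $\max_iz_i>\rho$ at time $\tau$ on a subset of $\mathcal G$ with positive $\mathbb Q$-probability. By (10), some $i$ then has both $z_i>\rho$ and $D_i\ge d/2$.

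In the last step, $\xi_i\ge\rho/(2\Lambda d_0)$ by (16), and $f_iG\ge\xi_i/2$ by (13). Thus (15) gives

$$
20r\ge F_i\Gamma\ge\frac{\rho}{40\,\Lambda d_0}.
$$

This is the required lower bound on $r^9d_0$.

**Step 5** (No large jump). Otherwise, on $\mathcal G$ we have $M\le\Lambda$ up to and including time $\tau$. Hence

$$
\mathbb Q(\mathcal G,\ \tau<\infty)\le\Lambda\Pr(\tau<\infty).
$$

A peace history with $d>0$ has $u_i<1$ for some $i$, so $\mu_i=0$ and $z_i=q^*>\rho$. Under $\mathbb Q$, peace is therefore never reached when $\tau=\infty$. It follows that

$$
\mathbb Q(\mathcal G,\ \tau=\infty)\le\Lambda\lim_{t\to\infty}\Pr(\text{no peace by time }t)=\Lambda W_0.
$$

It remains to bound $\Pr(\tau<\infty)$. Under the original measure, $z_1z_2$ and $d$ are martingales with positive means, and $|d|\le2$. By (10) and Lemma 1(b), at every time,

$$
\mathbb E[z_1^2+z_2^2]\le\mathbb E[d^2]\le4\,\mathbb E[d^+]\le4\,\mathbb E[D_1+D_2]\le\frac{8W_0}\lambda .
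$$

Doob's inequality gives $\Pr(\tau<\infty)\le32W_0/(\lambda\rho^2)$. Since $\lambda>1$ and $W_0\le rd_0$,

$$
\frac12\le\mathbb Q(\mathcal G)\le10^7\,20^8\Big(1+\frac{32}{\rho^2}\Big)\,r^9d_0 ,
$$

which is again the required bound. ∎
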